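\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On induced saturation for paths via orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\it $P_k$-induced-saturated} if it has no induced path on $k$ vertices, but acquires one whenever a single edge is removed or added.
Cho, Choi, and Park~\cite{CCP2021} proved that such a graph exists when $k$ is a multiple of $3$, and Dvo\v{r}\'{a}k~\cite{Dvorak2020} proved that one exists for every $k\ge 6$.
Both proofs rest on case analyses.

In this paper, we give a short proof of both results by elementary linear algebra.
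We show that non-orthogonality in a $(k-2)$-dimensional space over a finite field defines a $P_k$-induced-saturated graph.
A dimension count excludes $P_k$, one explicit path handles all edges, and another handles all non-edges.
Varying the field gives infinitely many connected vertex-transitive examples for each $k\ge 6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs here are finite and simple.
A {\it non-edge} of a graph $G$ is a pair of distinct non-adjacent vertices.
We write $G-uv$ for the result of removing an edge $uv$, and $G+uv$ for the result of adding a non-edge $uv$.
The path and the complete graph on $k$ vertices are $P_k$ and $K_k$.

Graphs that avoid a subgraph $H$, and are edge-maximal with this property, have been studied since the work of Tur\'an~\cite{Turan1941} and of Erd\H{o}s, Hajnal, and Moon~\cite{EHM1964}.
An induced copy of $H$ can also be created by removing an edge, so the induced analogue has two conditions.
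Following Axenovich and Csik\'{o}s~\cite{AC2019}, we call $G$ {\it $H$-induced-saturated} if $H$ is not an induced subgraph of $G$, but is an induced subgraph of $G-uv$ for every edge $uv$ and of $G+uv$ for every non-edge $uv$.
Here even existence is a problem.
It is settled for all cycles by the results in~\cite{BESYY2016,FHHS2025,Choi2026}; see~\cite{FHHS2026,Liu2026} for the variant in which edges are only removed.

We turn to paths.
Every complete graph on at least three vertices is $P_3$-induced-saturated, whereas Martin and Smith~\cite{MS2012} proved that no graph is $P_4$-induced-saturated.
This led to the following question.

\begin{ques}[\cite{AC2019}]\label{ques:path}
For which $k\ge 5$ is there a $P_k$-induced-saturated graph?
\end{ques}

The answer is now known to be all of them.
R\"{a}ty~\cite{Raty2020} treated $k=6$ with a Cayley graph of the field with $16$ elements.
Cho, Choi, and Park~\cite{CCP2021} extended his example to all multiples of $3$, using an induction, several explicit automorphisms, and a list of paths.
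Dvo\v{r}\'{a}k~\cite{Dvorak2020} then treated all $k\ge 6$ by joining a cycle to its complement with a perfect matching.
Finally, Bonamy, Groenland, Johnston, Morrison, and Scott~\cite{BGJMS2020} found examples for $k=5$ by computer.

Dvo\v{r}\'{a}k's proof is the simplest earlier one that we know.
It excludes $P_k$ through four cases with further subcases, leaves $k=6$ to a separate check, and uses eleven families of paths for the edges and non-edges.
We give a proof in which $P_k$ is excluded by a single linear dependence, and two paths cover all edges and non-edges for all $k\ge 6$.
Our main result is this new proof of the following theorem.

\begin{thm}[\cite{CCP2021,Dvorak2020}]\label{thm:main}
If $k=3$ or $k\ge 6$, then there is a $P_k$-induced-saturated graph.
In particular, there is a $P_{3n}$-induced-saturated graph for every positive integer $n$.
\end{thm}

In~\cite{CCP2021}, infinitely many examples for $k=3n$ are obtained by taking disjoint unions.
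Our construction gives connected ones.

\begin{cor}\label{cor:many}
If $k=3$ or $k\ge 6$, then there are infinitely many connected vertex-transitive $P_k$-induced-saturated graphs.
\end{cor}

The ingredients are classical.
Our graphs are the complements of the orthogonality graphs on the non-isotropic points of finite unitary spaces.
Grout~\cite{Grout2010} used the analogous graphs of symmetric forms to study the minimum rank problem, and Proposition~\ref{prop:free} is the standard argument that $P_k$ has minimum rank at least $k-1$; see~\cite{FH2007}.
Lemmas~\ref{lem:basis} and~\ref{lem:edge} follow from the basic theory of Hermitian forms and Witt's theorem (see~\cite{Taylor1992}), but we prove them directly.
The use of symmetry to reduce the number of pairs to be checked is common to~\cite{Raty2020,CCP2021,Dvorak2020}.
What appears to be new is that these graphs are induced-saturated for paths.

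Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:many}, which use none of the results cited above.
Section~\ref{sec:rmk} contains two remarks and a question.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:many}}\label{sec:proof}

The graphs $K_m$ with $m\ge 3$ prove both statements for $k=3$.
Thus let $k\ge 6$, and put $d=k-2\ge 4$.
For each prime $q\ge 5$, we will define a graph $G_{d,q}$ and show that it is $P_{d+2}$-induced-saturated.
For Theorem~\ref{thm:main} alone, the reader may take $q=5$.
The corollary comes from letting $q$ vary.

\begin{proof}[Proof of Corollary~\ref{cor:many}]
By Lemma~\ref{lem:trans} below, the $P_k$-induced-saturated graphs $G_{d,q}$ are connected and vertex-transitive, and their orders tend to infinity with $q$.
\end{proof}

We define $G_{d,q}$ in Subsection~\ref{subsec:construction}, bound its induced paths in Subsection~\ref{subsec:free}, and remove or add an edge in Subsection~\ref{subsec:change}.

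\subsection{The construction of $G_{d,q}$ and its symmetry}\label{subsec:construction}

Let $\F$ be the field with $q^2$ elements.
For $a\in\F$, put $\bar a=a^q$ and $N(a)=a\bar a$.
The map $a\mapsto\bar a$ is an automorphism of order $2$ with fixed field $\F_q$, and plays the role of complex conjugation.
The map $N$ is multiplicative.
It takes every value in $\F_q$, since $N(a)=a^{q+1}$ and $\F^\times$ is cyclic of order $(q+1)(q-1)$.

For $x,y\in\F^d$, let
\[
\ip{x}{y}=x_1\bar y_1+\cdots+x_d\bar y_d .
\]
This is linear in $x$, and $\ip{y}{x}=\overline{\ip{x}{y}}$; hence $\ip{x}{x}\in\F_q$.
We say that $x$ and $y$ are {\it orthogonal} if $\ip{x}{y}=0$, that $x$ is {\it non-isotropic} if $\ip{x}{x}\ne0$, and that $x$ is a {\it unit vector} if $\ip{x}{x}=1$.
As $\ip{ax}{ax}=N(a)\ip{x}{x}$, every non-isotropic vector is a nonzero multiple of a unit vector.
A list of pairwise orthogonal unit vectors is {\it orthonormal}.
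For a subspace $U$, the vectors orthogonal to all of $U$ form a subspace $U^\perp$ of dimension $d-\dim U$, and so $(U^\perp)^\perp=U$.

Define the graph $G=G_{d,q}$ as follows.
\begin{quote}
The vertices are the non-isotropic vectors of $\F^d$, where scalar multiples of each other count as the same vertex.
Two distinct vertices are adjacent if and only if they are not orthogonal.
\end{quote}
We denote a vertex by any vector that represents it.
The first two lemmas provide convenient coordinates for a pair of vertices.

\begin{lem}\label{lem:basis}
If $U$ is a subspace with $U^\perp\not\subseteq U$, then $U^\perp$ contains a unit vector.
Consequently, every orthonormal list extends to an orthonormal basis of $\F^d$.
\end{lem}

\begin{proof}
Take $x\in U^\perp\setminus U$.
Since $x\notin(U^\perp)^\perp$, there is $y\in U^\perp$ with $\ip{x}{y}=1$.
Then $\ip{x+y}{x+y}-\ip{x}{x}-\ip{y}{y}=2\neq0$, so one of $x$, $y$, and $x+y$ is non-isotropic, and we rescale it.

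An orthonormal list is linearly independent, and its span $U$ satisfies $U\cap U^\perp=\{0\}$.
So unless $U=\F^d$, the first statement lets us lengthen the list.
\end{proof}

\begin{lem}\label{lem:edge}
If unit vectors $u$ and $v$ are adjacent in $G$, then there are an orthonormal basis $e_1,\ldots,e_d$ and nonzero scalars $\alpha,\beta,\gamma,\delta$ such that
\[
u=\alpha e_1+\beta e_2 \qquad\text{and}\qquad v=\gamma e_2+\delta e_3 .
\]
\end{lem}

\begin{proof}
Let $c=\ip{u}{v}\ne0$.
As $q>3$, we can choose $\beta$ with $N(\beta)\notin\{0,1,N(c)\}$.
Define $\gamma$ by $\beta\bar\gamma=c$, so that $N(\gamma)=N(c)/N(\beta)\notin\{0,1\}$.

We first find $e_2$.
Let $U$ be the $2$-dimensional span of $u$ and $v$.
Since $\dim U^\perp=d-2\ge2$ and $u\notin U^\perp$, we have $U^\perp\not\subseteq U$.
By Lemma~\ref{lem:basis}, there is a unit vector $y\in U^\perp$.
It lies outside $U$, as it is not orthogonal to itself.
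Thus $u,v,y$ are linearly independent, and the equations
\[
\ip{u}{z}=\beta,\qquad \ip{v}{z}=\gamma,\qquad \ip{y}{z}=0,
\]
which are linear in $\bar z_1,\ldots,\bar z_d$, have a solution $z$.
Choose $t$ with $N(t)=1-\ip{z}{z}$.
Then $e_2=z+ty$ is a unit vector with $\ip{u}{e_2}=\beta$ and $\ip{v}{e_2}=\gamma$.

Now $u'=u-\beta e_2$ and $v'=v-\gamma e_2$ are orthogonal to $e_2$, and
\[
\ip{u'}{v'}=c-\beta\bar\gamma=0,\quad
\ip{u'}{u'}=1-N(\beta)\ne0,\quad
\ip{v'}{v'}=1-N(\gamma)\ne0 .
\]
Hence $u'=\alpha e_1$ and $v'=\delta e_3$, where $\alpha,\delta\ne0$ and $e_1,e_2,e_3$ are orthonormal.
Lemma~\ref{lem:basis} supplies the rest of the basis.
\end{proof}

The next lemma is needed only for Corollary~\ref{cor:many}.

\begin{lem}\label{lem:trans}
The graph $G$ is connected and vertex-transitive, and has at least $q-2$ vertices.
\end{lem}

\begin{proof}
Two orthogonal unit vectors have their sum as a common neighbor, so $G$ is connected.
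Every vertex belongs to an orthonormal basis by Lemma~\ref{lem:basis}, and a linear map taking one such basis to another preserves $\ip{\cdot}{\cdot}$; so $G$ is vertex-transitive.
The vectors $(1,t,0,\ldots,0)$ with $t\in\F_q$ and $t^2\ne-1$ give at least $q-2$ vertices.
\end{proof}

\subsection{Induced paths of $G_{d,q}$}\label{subsec:free}

\begin{prop}\label{prop:free}
The graph $G$ has no induced path on $d+2$ vertices.
\end{prop}

\begin{proof}
Suppose that $v_1v_2\ldots v_{d+2}$ is an induced path.
The $d+1$ vectors $v_1,\ldots,v_{d+1}$ are linearly dependent, so some $v_j$ with $j\le d+1$ is a linear combination of $v_1,\ldots,v_{j-1}$.
Since $v_{j+1}$ is orthogonal to each of $v_1,\ldots,v_{j-1}$, it is orthogonal to its neighbor $v_j$, a contradiction.
\end{proof}

\subsection{Induced paths after removing an edge or adding a non-edge}\label{subsec:change}

Given an orthonormal basis $e_1,\ldots,e_d$, the {\it support} of $\sum a_ie_i$ is $\{i: a_i\ne0\}$.
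Since $\ip{\sum a_ie_i}{\sum b_ie_i}=\sum a_i\bar b_i$, two distinct vertices are non-adjacent if their supports are disjoint, and adjacent if their supports share exactly one element.
Note that $e_i+e_{i+1}$ is a vertex, because $\ip{e_i+e_{i+1}}{e_i+e_{i+1}}=2\ne0$.

\begin{prop}\label{prop:remove}
For every edge $uv$ of $G$, the graph $G-uv$ has an induced path on $d+2$ vertices.
\end{prop}

\begin{proof}
Take $u$ and $v$ to be unit vectors, and take the basis from Lemma~\ref{lem:edge}.
The $d+2$ vertices
\[
e_1,\quad u,\quad e_2,\quad v,\quad e_3+e_4,\quad\ldots,\quad e_{d-1}+e_d,\quad e_d
\]
have supports $\{1\},\{1,2\},\{2\},\{2,3\},\{3,4\},\ldots,\{d-1,d\},\{d\}$.
Consecutive supports share exactly one element, and the only other supports that meet are those of $u$ and $v$.
So these vertices induce a path in $G-uv$.
\end{proof}

\begin{prop}\label{prop:add}
For every non-edge $uv$ of $G$, the graph $G+uv$ has an induced path on $d+2$ vertices.
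\end{prop}

\begin{proof}
Take $u$ and $v$ to be unit vectors.
They are orthogonal, so Lemma~\ref{lem:basis} gives an orthonormal basis with $e_2=u$ and $e_3=v$.
The $d+2$ vertices
\[
e_1,\quad e_1+e_2,\quad u,\quad v,\quad e_3+e_4,\quad\ldots,\quad e_{d-1}+e_d,\quad e_d
\]
have supports $\{1\},\{1,2\},\{2\},\{3\},\{3,4\},\ldots,\{d-1,d\},\{d\}$.
Consecutive supports, except those of $u$ and $v$, share exactly one element, and no other supports meet.
So these vertices induce a path in $G+uv$.
\end{proof}

By Propositions~\ref{prop:free}, \ref{prop:remove}, and~\ref{prop:add}, the graph $G_{k-2,q}$ is $P_k$-induced-saturated, which proves Theorem~\ref{thm:main}.

\section{Remarks and further research directions}\label{sec:rmk}

The construction does not reach $k=5$.
When $d=3$, two distinct vertices have at most one common non-neighbor, since their orthogonal complement is $1$-dimensional.
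However, removing any edge from $P_5$ leaves two vertices with at least two common non-neighbors.
So adding a non-edge to $G_{3,q}$ never creates an induced $P_5$.

The price of the short proof is the size of the graph.
The order of $G_{k-2,q}$ is exponential in $k$, whereas Dvo\v{r}\'{a}k's graph has $2k-2$ vertices.
His graph is not regular when $k\ge7$, but for $k=3n\ge6$ the graph of Cho, Choi, and Park is vertex-transitive and has only $8n$ vertices.
We do not know whether symmetry and small order can always be achieved together.

\begin{ques}
Is there a constant $C$ such that, for every $k\ge6$, some vertex-transitive $P_k$-induced-saturated graph has at least $k$ and at most $Ck$ vertices?
\end{ques}

\end{document}
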